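# Sharp gradient regularity for degenerate and singular fully nonlinear parabolic equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that bounded solutions of $u_t-|Du|^\gamma F(D^2u)=f$ are locally $C^{1+\alpha,(1+\alpha)/2}$ for every $\alpha<\min\{\alpha_F,1/(1+\gamma)\}$. Here $\gamma>-1$ is arbitrary, $f$ is bounded and continuous, $F$ is any uniformly elliptic operator, and $\alpha_F$ is the gradient exponent of $F(D^2h)=0$. No smallness, convexity or differentiability is assumed. For $\gamma<0$, solutions are Hölder continuous in time with every exponent below one. In contrast with the elliptic case, the endpoint $\alpha=1/(1+\gamma)$ fails.

## 1. Introduction

Let $Q_r=B_r\times(-r^2,0]$. We study bounded viscosity solutions of

$$u_t-|Du|^\gamma F(D^2u)=f\quad\text{in }Q_1,\qquad \gamma>-1,\quad f\in C(Q_1)\cap L^\infty(Q_1).\tag{1}$$

Throughout, $F(0)=0$ and $\mathcal P^-(M-N)\le F(M)-F(N)\le\mathcal P^+(M-N)$, where $\mathcal P^\pm$ are the Pucci operators with constants $0<\lambda\le\Lambda$.

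### Previous results

- Lee, Lee and Yun [LLY] proved that $Du$ is Hölder continuous with some exponent when $F$ is convex or concave and has Hölder continuous derivative.
- Lee, Lian, Yun and Zhang [LLYZ] proved $u_t\in L^\infty_{\rm loc}$ and obtained the exponent $1/(1+\gamma)$ when $f=0$, $\gamma>0$, and $F$ is convex or concave.
- J. Wang [W] proved $u\in C^{1+\alpha,(1+\alpha)/2}(Q_{1/2})$ without convexity, provided $|\gamma|+(\Lambda/\lambda-1)\le\varepsilon(n,\alpha)$. The case $\gamma=0$ is in [LY1].

To our knowledge, for general $F$ and $\gamma\ne0$ even the continuity of $Du$ was open. For the elliptic equation $|Du|^\gamma F(D^2u)=f$ with $\gamma>0$, gradient regularity is due to Imbert and Silvestre [IS], and the sharp exponent to Araújo, Ricarte and Teixeira [ART].

### New results

Let $\alpha_F\in(0,1]$ be the supremum of the $\bar\alpha\in(0,1)$ for which there is $\bar C$ with

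$$\|h\|_{C^{1,\bar\alpha}(B_{1/2})}\le\bar C\|h\|_{L^\infty(B_1)}\quad\text{whenever }F(D^2h)=0\text{ in }B_1.\tag{2}$$

It has a positive lower bound depending only on $n,\lambda,\Lambda$ [CC, §5.3].

**Theorem 1.** *Let $\gamma>-1$ and $0<\alpha<\min\{\alpha_F,\frac1{1+\gamma}\}$. If $\gamma\ge0$, put $\sigma=\frac{1+\alpha}{2-\alpha\gamma}$. If $\gamma<0$, let $\sigma\in(0,1)$ be arbitrary. Then every bounded viscosity solution of (1) satisfies, in $Q_{1/2}$, the bound $|Du|\le C$ and*

$$|Du(x,t)-Du(y,s)|\le C\big(|x-y|^\alpha+|t-s|^{\frac{\sigma\alpha}{1+\alpha}}\big),\qquad |u(x,t)-u(x,s)|\le C|t-s|^\sigma .$$

*In particular, $u\in C^{1+\alpha,\frac{1+\alpha}2}(Q_{1/2})$. The constant depends only on $n,\lambda,\Lambda,\gamma,\alpha,\sigma,\|u\|_\infty,\|f\|_\infty$ and a pair $(\bar\alpha,\bar C)$ in (2) with $\bar\alpha>\alpha$.*

**Theorem 2.** *For every $\gamma>-1$ and $n\ge1$ there is a bounded solution of (1), with $F=\operatorname{tr}$ and $f$ bounded and continuous, that is not Lipschitz in time at the origin. If $\gamma>0$, it is also not $C^{1,1/(1+\gamma)}$ in space there.*

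So the endpoint results of [ART] and [LLYZ] do not extend to (1). The bound $\alpha_F$ cannot be exceeded either. Indeed, solutions of $F(D^2h)=0$ are stationary solutions of (1) with $f=0$, and our estimate is uniform over the operators $F(a\,\cdot)/a$, $a>0$.

We have $\alpha_F=1$ when $F$ is convex or concave, by the Evans–Krylov theorem. The same holds when $\Lambda/\lambda\le1+\varepsilon(n)$: apply the $C^{1,1/2}$ estimate of [LY1] for Pucci classes to difference quotients of $h$. This gives:

**Corollary 3.** *Let $\alpha\in(0,1)$. If $F$ is convex or concave, or if $\Lambda/\lambda\le1+\varepsilon(n)$, then solutions of (1) belong to $C^{1+\alpha,\frac{1+\alpha}2}(Q_{1/2})$ for all $-1<\gamma<\frac1\alpha-1$. For $F=\operatorname{tr}$ this fails for every $\gamma\ge\frac1\alpha-1$.*

This special case already contains the theorem of [W], with the exact range of $\gamma$ and an aperture independent of $\alpha$.

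### Method

We use blow-up and a Liouville theorem, in the spirit of Serra [S]. The Liouville theorem rests on two facts about the increments $u(x,t)-u(x,s)$. They are small where the slope is large (Lemmas 7 and 9). They cannot be nearly maximal only where the slope is bounded (Lemma 8).

Lemma 8 is a doubling-of-variables form, in the spirit of Barles [B], of the Bernstein gain used in [LLYZ]. It needs no smooth approximate solutions, so convexity plays no role. A related separation of small and large gradients is used in [LY2] for the normalized $p$-Laplacian.

## 2. Preliminaries

Fix $\alpha<\beta<\bar\alpha$ and $\bar C$ such that (2) holds. Let $\mathcal F$ be the set of all $(\lambda,\Lambda)$-elliptic operators that vanish at $0$ and satisfy (2). It is invariant under $F\mapsto F(a\,\cdot)/a$ for $a\neq0$. It is compact under locally uniform convergence, because (2) passes to limits by solvability, uniqueness and stability for the Dirichlet problem in balls. All constants may depend on $n,\lambda,\Lambda,\gamma,\alpha,\beta,\bar\alpha,\bar C$.

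We use three standard results.

**(T1)** [LW, KST] Functions satisfying $\mathcal P^-(D^2w)-\mu\le w_t\le\mathcal P^+(D^2w)+\mu$ have interior Hölder estimates. If $w\ge0$ and $w_t-\mathcal P^-(D^2w)+b|Dw|\ge-\mu$ in $Q_2$, then
$$\|w\|_{L^\varepsilon(B_1\times(-2,-1))}\le C(w(0,0)+\mu),$$
where $\varepsilon,C>0$ depend only on $n$, $b$ and the ellipticity constants.

**(T2)** [LW] Solutions of $w_t=F(D^2w)$ have interior Hölder estimates for $w_t$ and $Dw$.

**(T3)** [CC, Theorem 8.3] If $F\in\mathcal F$, solutions of $F(D^2w)=g$ with $g$ bounded and continuous have interior $C^{1,\beta'}$ estimates for every $\beta'<\bar\alpha$.

### The class $\mathcal S(\mu)$

For $\gamma\ge0$ we use the usual notion of viscosity solution. For $\gamma<0$ we use [W, Definition 2.1]. It requires the usual inequalities for tests with nonzero gradient, together with the following clause and its counterpart for supersolutions. If, for an open interval $I\ni t_0$, the function $\sup_{t\in I}(u(x,t)-\psi(t))$ is constant near $x_0$ and the supremum is attained at $(x_0,t_0)$, then $\psi'(t_0)\le f(x_0,t_0)$.

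Fix $k>2$ with $k':=(k-1)\gamma+k-2>0$. A continuous function $u$ belongs to $\mathcal S(\mu)$ if, for some $F\in\mathcal F$, the following hold at interior points, both for $(u,F)$ and for $(-u,-F(-\cdot))$.

- **(V1)** If $\varphi\in C^2$ touches $u$ from above and $D\varphi\ne0$ there, then $\varphi_t\le|D\varphi|^\gamma F(D^2\varphi)+\mu$.
- **(V2)** If $\psi(t)+K|x-y|^k$, with $K>0$ and $\psi\in C^2$, touches $u$ from above at $(y,t)$, then $\psi'(t)\le\mu$.

Together they show that if $\psi(t)+K|x-y|^k$ touches $u$ from above at any point $(x,t)$, then

$$\psi'(t)\le\mu+CK^{1+\gamma}|x-y|^{k'}.\tag{3}$$

By (3) and the usual stability argument, a locally uniform limit of $u_j\in\mathcal S(\mu_j)$ with $\mu_j\to0$ lies in $\mathcal S(0)$.

Solutions of (1) lie in $\mathcal S(\|f\|_\infty)$. Only (V2) for $\gamma<0$ needs proof, and we follow [W, Lemma 2.2]. Make the contact strict and suppose $\psi'(t)>\|f\|_\infty$. For $y'$ near $y$, (V1) and $k'>0$ force the nearby maxima of $u-\psi-K|x-y'|^k$ to have $x=y'$. Hence $g(x)=\max_t(u-\psi)$ satisfies $|g(x)-g(x')|\le K|x-x'|^k$ near $y$. So $g$ is locally constant, contradicting the clause above.

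The *rescaling at $(x_0,t_0)$ with length $\ell$ and amplitude $a$* is

$$a^{-1}u(x_0+\ell x,\;t_0+\tau t),\qquad \tau=\ell^{2+\gamma}a^{-\gamma}.$$

It maps $\mathcal S(\mu)$ into $\mathcal S(\mu\tau/a)$. We write $m(p)=|p|^{-\gamma}$.

**Lemma 4** (after [IS, Lemma 6]). *(i) If $\gamma<0$ and $u\in\mathcal S(\mu)$, then $m(D\varphi)(\varphi_t-\mu)\le F(D^2\varphi)$ for every upper test, including those with $D\varphi=0$. (ii) A time-independent $u\in\mathcal S(0)$ solves $F(D^2u)=0$.*

*Proof.* Suppose an upper test at the origin has $D\varphi=0$ and $F(D^2\varphi)<0$. Enlarging it slightly, we may assume that $\varphi=\psi(t)+\frac12Xx\cdot x$ touches strictly and $F(X)<0$. Let $e$ be a unit eigenvector of $X$ with negative eigenvalue.

The function $u-\varphi+\delta|e\cdot x|$ has a local maximum at a point $(x_\delta,t_\delta)$ tending to $0$ as $\delta\to0$. Replacing $e$ by $-e$ if needed, assume $e\cdot x_\delta\ge0$. Then $\varphi-\delta e\cdot x$ is an upper test there, up to a constant. Its gradient $p_\delta$ satisfies $e\cdot p_\delta\le-\delta$ and $p_\delta\to0$. By (V1),
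$$m(p_\delta)(\psi'(t_\delta)-\mu)\le F(X)<0,$$
which is impossible as $\delta\to0$ when $\gamma<0$. For (ii), argue in the $x$ variables only, with $\psi'=\mu=0$. ∎

### Doubling of variables

Let $u\in\mathcal S(\mu)$. Suppose that

$$u(x,t)-u(y,s)-\omega(x-y)-g(x,t)-\zeta_1(y)-\psi(t,s)$$

has an interior local maximum near which $\omega,g,\zeta_1,\psi$ are $C^2$. At that point put $\Theta=D^2\omega$, $p_1=D\omega+Dg$ and $p_2=D\omega-D\zeta_1$. Let $b>0$ satisfy $b\ge\|\Theta\|$. Assume that $\gamma<0$ or that $p_1,p_2\ne0$. Then there are symmetric matrices $X,Y$ with $\|X\|+\|Y\|\le Cb$ and

$$X\xi\cdot\xi-Y\xi'\cdot\xi'\le\Big(\Theta+\frac{\Theta^2}{2b}\Big)(\xi-\xi')\cdot(\xi-\xi')\quad\text{for all }\xi,\xi',\tag{4}$$

$$m(p_1)(g_t+\psi_t-\mu)\le F(X+D^2g),\qquad m(p_2)(\mu-\psi_s)\ge F(Y-D^2\zeta_1).\tag{5}$$

To see this, apply the theorem of sums [CIL, Theorem 3.2] in the variables $(x,t)$ and $(y,s)$, with parameter $1/(4b)$, and restrict to the spatial blocks. A preliminary dilation of the time variables makes $\|D^2\psi\|\le b$, so $\psi$ does not enter the bounds. In particular $X\le Y$, and hence $F(Y)-F(X)\ge\lambda\|Y-X\|$.

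We record one consequence. Assume that $Du$ is continuous, and that $\gamma<0$ or $Du\ne0$. Suppose $u(x,t)-u(x,s)-g(x,t)-\psi(t-s)$ has an interior local maximum. Then $Du(x,t)-Du(x,s)=Dg$, and with $m_1=m(Du(x,t))$ and $m_2=m(Du(x,s))$,

$$m_1g_t+(m_1-m_2)\psi'-(m_1+m_2)\mu\le\mathcal P^+(D^2g).\tag{6}$$

Indeed, make the maximum strict by quartic terms, double $x$ with $\omega=j|x-y|^2$, subtract the inequalities (5), and let $j\to\infty$.

Below, terms such as $\iota/|t|$, with $\iota>0$ small, keep maxima away from the top time. Their time derivatives are positive and are discarded.

## 3. Continuity and flat solutions

This section follows known lines; compare [IL, A, YW] and [W, §5].

**Lemma 5.** *Let $u\in\mathcal S(1)$ in $Q_1$.*

*(a) If $\operatorname{osc}u\le A$, then $u$ has a modulus of continuity in $Q_{7/8}$ depending only on $A$.*

*(b) There is $\varepsilon_1>0$ such that, if $\frac12\le|q|\le2$ and $\operatorname{osc}(u-q\cdot x)\le\varepsilon_1$, then $u-q\cdot x$ is $\frac14$-Lipschitz in $x$ in $Q_{3/4}$.*

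*Proof.* Let $v=u-q\cdot x$, with $q=0$ in (a). Let $\omega$ be increasing, with $\omega(0)=0$ and $-\omega'(d)/d\le\omega''(d)<0$. Suppose $v(x',t_0)-v(x_0,t_0)>\omega(|x'-x_0|)$ with $t_0<0$. Then

$$v(x,t)-v(y,t)-\omega(|x-y|)-\zeta_1(y)-K(t-t_0)^2-\iota/|t|,\qquad \zeta_1=K|y-x_0|^2,$$

has a positive maximum on a slightly larger cylinder. For $K$ large, depending on $\operatorname{osc}u$, and for the choices of $\omega$ below, all maxima are interior. They have $d=|x-y|>0$.

Put $e=(x-y)/d$ and $p=q+\omega'(d)e$. Double the time variable with the penalty $j(t-s)^2$ and apply (4) and (5) with $b=\omega'(d)/d$. Taking $\xi=-\xi'=e$ gives $F(Y)-F(X)\ge2\lambda|\omega''(d)|$. Divide the two inequalities (5) by $m(p_1)$ and $m(p_2)$ respectively and subtract, so that $2j(t-s)$ cancels. Letting $j\to\infty$, we obtain at some maximum

$$|\omega''(d)|\le C_K\Big(\frac{|D\zeta_1|}{|p|}\,\frac{\omega'(d)}d+1+|p|^{-\gamma}\Big),\tag{7}$$

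provided $|D\zeta_1|<|p|/2$.

(a) Take $\omega=Ld^{1/2}$. For $L$ large, $d\le(A/L)^2$, $|p|\ge L/2$ and $|\omega''|=\omega'/(2d)\ge|p|/2$. Since $-\gamma<1$, (7) fails. Thus $u$ is $C^{1/2}$ in $x$ in $Q_{15/16}$.

Now let $(x_0,s)\in Q_{7/8}$ and $\delta>0$. For $K_\delta$ large, the function
$$u(x_0,s)+\delta+K_\delta|x-x_0|^k+M_\delta(t-s)+\iota/|t|$$
lies above $u$ on the parabolic boundary of $B_{1/16}(x_0)\times(s,0)$. By (3), it lies above $u$ inside if $M_\delta=2+CK_\delta^{1+\gamma}$. The same applies to $-u$, so $|u(x_0,t)-u(x_0,s)|\le\delta+M_\delta(t-s)$.

(b) Work in $Q_{7/8}$ with $\omega=\frac14(d-\frac14d^{9/8})$. Then $d\le8\varepsilon_1$ and $\frac14\le|p|\le\frac94$. Positivity of the maximum and the $C^{1/2}$ estimate give $\zeta_1\le Cd^{1/2}$, so $|D\zeta_1|\le Cd^{1/4}$. Now (7) reads $d^{-7/8}\le C(d^{-3/4}+1)$, which is false for small $\varepsilon_1$. ∎

**Lemma 6.** *There is $\varepsilon_0>0$ with the following property. If $u\in\mathcal S(\varepsilon_0)$ in $Q_1$, $|q|=1$ and $\operatorname{osc}(u-q\cdot x)\le\varepsilon_0$, then*
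$$\|u-u(0)-q\cdot x\|_{C^{1+\beta,(1+\beta)/2}(Q_{1/2})}\le\tfrac12.$$

*Proof.* We claim that there are $\rho,\delta,C_1>0$ as follows. Let $0<\varepsilon\le\delta$, $\frac12\le|q|\le2$, $u\in\mathcal S(\delta\varepsilon)$ and $\operatorname{osc}_{Q_1}(u-q\cdot x)\le\varepsilon$. Then
$$\operatorname{osc}_{Q_\rho}(u-q'\cdot x)\le\varepsilon\rho^{1+\beta}\quad\text{for some }q'\text{ with }|q'-q|\le C_1\varepsilon.$$

Consider a sequence of such data with $\delta_j\to0$, and put $w_j=(u_j-u_j(0)-q_j\cdot x)/\varepsilon_j$. By Lemma 5(b), all test gradients of $u_j$ in $Q_{3/4}$ have norm in $[\frac14,\frac94]$. So the $w_j$ lie in a fixed Pucci class. By (T1), a subsequence converges locally uniformly to a solution of $w_t=|q|^\gamma F(D^2w)$ with $F\in\mathcal F$.

By (T2), each time slice of $w$ solves an elliptic equation with bounded continuous right side. Fix $\beta'\in(\beta,\bar\alpha)$. By (T3), $|Dw(0)|\le C$ and
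$$|w-w(0)-Dw(0)\cdot x|\le C(|x|^{1+\beta'}+|t|)\quad\text{in }Q_{1/4},$$
with $C$ independent of the sequence. Choosing $\rho$ and $C_1$ in terms of $C$ proves the claim by contradiction.

Iterate the claim at each $z\in Q_{1/2}$, rescaling with equal length and amplitude. Each step multiplies the flatness by $\rho^\beta$ and the source bound by $\rho$. The slopes change by at most $C\varepsilon_0$ in total. Hence $u$ is within $C\varepsilon_0r^{1+\beta}$ of an affine function of $x$ on $Q_r(z)$ for all $r\le\frac12$, which gives the lemma. ∎

## 4. Two lemmas on time increments

The first lemma concerns nondegenerate gradients. Its estimate is linear in the oscillation in time.

**Lemma 7.** *Let $\sigma'\in(0,1)$ and $N\ge1$. There are $e_0,L>0$ with the following property. Let $0<e\le e_0$ and $u\in\mathcal S(e)$ in $Q_1$. Assume that $Du$ is continuous, $1/N\le|Du|\le N$, and*
$$|u(x,t)-u(x,s)|\le\min\{e,\;N|t-s|^{1/2}\}.$$
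*Then $|u(0,0)-u(0,s)|\le Le|s|^{\sigma'}$ for $-1<s\le0$.*

*Proof.* Suppose not. After possibly changing the sign of $u$, the function

$$\Phi(x,t,s)=\frac{u(x,t)-u(x,s)}e-L(t-s)^{\sigma'}-16(|x|^2+t^2)-\frac\iota{|t|}$$

has a maximum $S>0$ on $\{|x|\le\frac12,\ -\frac12\le s\le t<0\}$, attained at some $(\bar x,\bar t,\bar t-h)$. Put $a=Lh^{\sigma'}$. Positivity gives $|\bar x|,|\bar t|\le\frac14$, $0<h\le L^{-1/\sigma'}$ and $ea\le N\sqrt h$.

On $Q_{2\sqrt h}(\bar x,\bar t)$ define

$$W(x,\tau)=\min_{t,s}\Big\{\frac{S-\Phi(x,t,s)}a+\frac{(t-\tau)^2+(s-\tau+h)^2}{h^2}\Big\}.$$

This function is continuous and nonnegative, and $W(\bar x,\bar t)=0$. Let $c_0=\sigma'(1-\sigma')/128$. Where $W<c_0$, minimizers satisfy $|t-\tau|\le h/8$ and $|s-\tau+h|\le h/8$.

*Step 1: $W(x,\tau)$ and $W(x,\tau-h/2)$ cannot both be below $c_0$.* Otherwise, let $(t_1,s_1)$ and $(t_2,s_2)$ be respective minimizers. Then $t_1-t_2$, $t_2-s_1$ and $s_1-s_2$ are all at least $h/4$, and $t_1-s_2\le2h$. Omitting $x$, we get

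$$\Phi(t_1,s_2)+\Phi(t_2,s_1)-\Phi(t_1,s_1)-\Phi(t_2,s_2)=L\sigma'(1-\sigma')\int_{t_2}^{t_1}\!\!\int_{s_2}^{s_1}(t-s)^{\sigma'-2}\,ds\,dt\ge2c_0a.$$

The left side is less than $2S-2(S-c_0a)=2c_0a$, a contradiction.

*Step 2: $\min\{W,c_0\}$ is a supersolution.* Let $\varphi$ touch $W$ from below at a point $(x_1,\tau_1)$ where $W<c_0$, and let $(t_1,s_1)$ be a minimizer. Take $\tau=t-t_1+\tau_1$ in the definition of $W$. Then $u(x,t)-u(x,s)-g(x,t)-\psi(t-s)$ has a local maximum at $(x_1,t_1,s_1)$, where

$$g=e\big(16|x|^2+16t^2+\iota/|t|-a\varphi(x,t-t_1+\tau_1)\big),$$
$$\psi(r)=eLr^{\sigma'}+eah^{-2}(r-h-t_1+\tau_1)^2.$$

At this point $|\psi'|\le Cea/h$ and $|m_1-m_2|\le C|Dg|\le Ce(1+a|D\varphi|)$. Divide (6) by $ea$, and use $ea\le N\sqrt h$ and $h/a\le1/L$. This gives

$$m_1\varphi_t-\mathcal P^-(D^2\varphi)+Ch^{-1/2}|D\varphi|\ge-Ch^{-1}(L^{-1}+e),\qquad N^{-|\gamma|}\le m_1\le N^{|\gamma|}.$$

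*Step 3.* Rescale $\min\{W,c_0\}$ parabolically to $Q_2$. It satisfies the inequality in (T1), with ellipticity constants and drift depending on $N$, and with $\mu=C(L^{-1}+e_0)$. It vanishes at the origin. By Step 1, it equals $c_0$ on at least half of $B_1\times(-2,-1)$. This contradicts (T1) when $L$ is large and $e_0$ is small. ∎

Given $\sigma'<1$, decrease $\varepsilon_0$ and apply Lemma 7 on the cylinders $Q_{1/4}(x,0)$. Under the hypotheses of Lemma 6 we obtain

$$|u(x,t)-u(0)-Du(0)\cdot x|\le C(|x|^{1+\beta}+|t|^{\sigma'})\quad\text{in }Q_{1/4}.\tag{8}$$

The second lemma allows the gradient to vanish. For $\eta\in(0,1]$ and $\mu,\iota>0$, define

$$\begin{aligned}Z(y,t,s)&=u(y,t)-u(y,s)-\eta(t-s)-\zeta(y,t),\qquad s\le t<0,\\ \zeta(y,t)&=\mu\big(\sqrt{1+|y|^2}+|t|\big)+\iota/|t|.\end{aligned}\tag{9}$$

**Lemma 8.** *There are $\nu_0=\nu_0(\gamma)>0$ and $c=c(\eta)>0$ with the following property. Let $u\in\mathcal S(\mu)$ in $\Omega\times(-T_*,0)$, with $\Omega$ open and $T_*\le\infty$. Let $\delta,\varrho\in(0,1]$. Assume that $\delta<S:=\sup Z<\infty$ and that $\mathcal A=\{Z\ge S-\delta\}$ is compact. Assume also that for each $(y,t,s)\in\mathcal A$,*
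$$\overline B_\varrho(y)\subset\Omega\qquad\text{and}\qquad u(\cdot,t)-u(y,t)\le\delta/2\ \text{ on }\overline B_\varrho(y).$$
*Then $\mu\ge c\varrho^{\nu_0}$.*

*Proof.* Assume $\mu\le\eta/4$ and put $K=\varrho^{-k}$. In this proof $\nu$ denotes various positive exponents depending only on $\gamma$. Maximize

$$Z(y,t,s)+u(x,t)-u(y,t)-K|x-y|^k=u(x,t)-u(y,s)-K|x-y|^k-\eta(t-s)-\zeta(y,t)$$

over $(y,t,s)\in\mathcal A$ and $|x-y|\le\varrho$. The maximum is at least $S$. So at a maximizer $Z\ge S-\delta/2>0$ and $K|x-y|^k\le\delta/2$. Hence $s<t$, $|x-y|<\varrho$, and we have an interior local maximum.

By (3), $\eta/2\le CK^{1+\gamma}|x-y|^{k'}$. Thus $p=kK|x-y|^{k-2}(x-y)$ satisfies $cK^{-\nu}\le|p|\le kK$. If $\mu\ge|p|/2$, we are done. Otherwise apply (4) and (5) with $b=CK$. Since $|D\zeta|,\|D^2\zeta\|\le\mu$ and $\zeta_t\ge-\mu$,

$$m(p)(\eta-2\mu)\le F(X)\le F(Y)\le m(p-D\zeta)(\eta+\mu)+C\mu.$$

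It follows that

$$\|Y\|\ge cK^{-\nu},\qquad\|Y-X\|\le CK^\nu\mu.\tag{10}$$

Now take $|\xi|=1$ and $\xi'=(1+r)\xi$ in (4). This gives
$$-2r\,Y\xi\cdot\xi\le\|Y-X\|+CKr^2\quad\text{for every }r\in\mathbb R.$$
Optimizing in $r$ and $\xi$ yields $\|Y\|^2\le CK\|Y-X\|$. Together with (10), this gives $\mu\ge cK^{-\nu}$. ∎

## 5. The gradient estimate

Put $\vartheta=2-\alpha\gamma$ and $\sigma_0=(1+\alpha)/\vartheta$. The condition $\alpha(1+\gamma)<1$ says exactly that $\vartheta>1+\alpha$. Hence $\frac12<\sigma_0<1$. Fix $\sigma'\in(\sigma_0,1)$ in (8). For $z=(y,t)$ let

$$\mathcal C_r(z)=B_r(y)\times(t-r^\vartheta,t],\qquad E(z,r)=\min_q\operatorname*{osc}_{\mathcal C_r(z)}(u-q\cdot x),$$

and let $q(z,r)$ be a minimizer.

For $1\le R<\infty$, call $u$ *$R$-controlled at $z$* if

$$u\in\mathcal S(R^{1+\alpha-\vartheta})\text{ in }\mathcal C_R(z),\qquad\operatorname*{osc}_{\mathcal C_R(z)}u\le R^{1+\alpha},\qquad E(z,r)\le r^{1+\alpha}\ \ (1\le r\le R).$$

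Call $u$ *$\infty$-controlled at $z$* if $u\in\mathcal S(0)$ in $\mathbb R^n\times(-\infty,t]$ and $E(z,r)\le r^{1+\alpha}$ for all $r\ge1$. In both cases, summing over dyadic radii gives

$$|q(z,r)-q(z,1)|\le C_0r^\alpha\quad(1\le r\le R),\qquad|q(z,1)|\le C_0R^\alpha.\tag{11}$$

**Lemma 9.** *Given $T\ge1$ and $\delta>0$, there is $P$ such that the following holds. If $u$ is $R$-controlled at $z$ for some $R\le\infty$ and $|q(z,1)|\ge P$, then $T\le R$ and $E(z,T)\le\delta$.*

*Proof.* Let $q=q(z,1)$ and $r=(\varepsilon|q|)^{1/\alpha}$, with $\varepsilon\le1/C_0$ small and fixed. For $P$ large, (11) gives $1\le r\le R$ and $\operatorname{osc}_{\mathcal C_r(z)}(u-q\cdot x)\le Cr^{1+\alpha}$.

Rescale at $z$ with length $\varepsilon^{1/2}r$ and amplitude $\varepsilon^{1/2}r|q|=\varepsilon^{-1/2}r^{1+\alpha}$. The time factor is $\varepsilon^{1+\gamma}r^\vartheta\le r^\vartheta$. In $Q_1$, the rescaled function lies in $\mathcal S(\varepsilon^{1/2})$ and is within $C\varepsilon^{1/2}$ of an affine function with unit slope. For small $\varepsilon$, estimate (8) applies. Scaling back, for large $r$ we get

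$$E(z,T)\le C_T\big(r^{\alpha-\beta}+r^{1+\alpha-\vartheta\sigma'}\big).$$

Both exponents are negative, and $r\to\infty$ as $|q|\to\infty$. ∎

**Proposition 10 (Liouville theorem).** *If $u$ is $\infty$-controlled at every point of $\mathbb R^n\times(-\infty,0]$, then $u$ is an affine function of $x$ alone.*

*Proof.* The bound on $E$ gives $|u(y,t)-u(y,s)|\le\max\{1,|t-s|\}^{\sigma_0}$.

Suppose $u(y_0,t_0)>u(y_0,s_0)$ for some $s_0<t_0<0$. Choose $\eta,\delta\in(0,1]$ with
$$u(y_0,t_0)-u(y_0,s_0)-\eta(t_0-s_0)>3\delta.$$
Define $Z$ by (9) with $\iota=\mu$. For all small $\mu$ we have $2\delta<S<\infty$. On $\mathcal A=\{Z\ge S-\delta\}$,
$$u(y,t)-u(y,s)>\delta+\eta(t-s).$$
Since $\sigma_0<1$, this forces $t-s\le T$ for some $T\ge1$ independent of $\mu$. In particular, $\mathcal A$ is compact.

At points of $\mathcal A$ we have $E((y,t),T)>\delta$. By Lemma 9, $|q((y,t),1)|\le P$, so $\operatorname{osc}_{Q_1(y,t)}u\le2P+1$. Lemma 5(a) now provides a radius $\varrho$, independent of $\mu$, for which Lemma 8 applies. Thus $\mu\ge c\varrho^{\nu_0}$ for all small $\mu$, which is absurd.

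The same argument applies to $-u$, so $u$ does not depend on time. By Lemma 4(ii), $F(D^2u)=0$. By (11), $|u(x)|\le C(1+|x|)^{1+\alpha}$. Estimate (2) on $B_r$ gives $[Du]_{C^{\bar\alpha}(B_{r/2})}\le Cr^{\alpha-\bar\alpha}$, which tends to $0$ as $r\to\infty$. ∎

**Lemma 11.** *There is $N\ge1$ such that, if $N\le R<\infty$ and $u$ is $R$-controlled at every point of $\mathcal C_N(0)$, then $E(0,1)\le2^{-1-\alpha}$.*

*Proof.* Otherwise take counterexamples $u_j$ with $N=j$ and $u_j(0)=0$. By Lemma 9, their slopes $q(0,1)$ are bounded. By (11), the $u_j$ are locally uniformly bounded. By Lemma 5(a), a subsequence converges locally uniformly on $\mathbb R^n\times(-\infty,0]$. The limit is $\infty$-controlled at every point and has $E(0,1)\ge2^{-1-\alpha}$. This contradicts Proposition 10. ∎

**Proposition 12.** *For every $\gamma>-1$, the estimates of Theorem 1 hold with $\sigma=\sigma_0$ for all bounded $u\in\mathcal S(\mu)$ in $Q_1$, with $C$ depending on $\mu$ and $\operatorname{osc}u$.*

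*Proof.* Let $r_0=1/(4N)$. At a given point of $Q_{1/2}$, rescale with amplitude $1+\mu+r_0^{-1-\alpha}\operatorname{osc}u$. Choose the length so that both it and the time factor are at most $\frac14$. We may thus assume that $u\in\mathcal S(1)$ in $B_2\times(-2,0]$ and $\operatorname{osc}u\le r_0^{1+\alpha}$.

Put $r_i=2^{-i}r_0$, $a_i=\frac12+2^{-i-1}$ and $D_i=B_{a_i}\times(-a_i,0]$. We claim that

$$E(z,r)\le r^{1+\alpha}\quad\text{for }z\in D_i,\ r_i\le r\le1.$$

This is clear for $i=0$. Assume it for $i$ and let $z\in D_{i+1}$. Then $\mathcal C_{Nr_i}(z)\subset D_i$. The rescaling at $z$ with length $r_i$ and amplitude $r_i^{1+\alpha}$ has time factor $r_i^\vartheta$, and it is $(1/r_i)$-controlled at every point of $\mathcal C_N(0)$. Lemma 11 gives $E(z,r_i)\le r_{i+1}^{1+\alpha}$. Since $E$ is nondecreasing in $r$, the claim follows for $i+1$.

Therefore $E(z,r)\le r^{1+\alpha}$ for all $r\le1$ and $z\in B_{1/2}\times(-\frac12,0]$. Summing the differences of the slopes over dyadic radii shows that $Du$ exists, is bounded, and satisfies

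$$|u(y,s)-u(x,t)-Du(x,t)\cdot(y-x)|\le C(|y-x|^{1+\alpha}+|t-s|^{\sigma_0}),\qquad s\le t.$$

This gives the spatial estimate for $Du$ and the time estimate for $u$.

Finally, whenever $u$ is $C^\sigma$ in time, difference quotients of step $r$ give
$$|Du(x,t)-Du(x,s)|\le C\big(r^\alpha+r^{-1}|t-s|^\sigma\big).$$
Choose $r$ comparable to $|t-s|^{\sigma/(1+\alpha)}$. ∎

This proves Theorem 1 for $\gamma\ge0$. For $\gamma<0$, only the improved time estimate for $u$ remains.

## 6. Time regularity in the singular case

Let $\theta=-\gamma\in(0,1)$, so that $m(p)=|p|^\theta$. Fix $\sigma\in(0,1)$.

**Proposition 13.** *Given $A\ge1$, the following holds for all $H\ge H_0(\sigma,A)$. Let $u\in\mathcal S(1/H)$ in $B_{H^2}\times(-H^{2+A\theta},0]$, with $\operatorname{osc}u\le H^A$ and*

$$|u(x,t)-u(x,s)|\le\max\{1,|t-s|\}^\sigma.\tag{12}$$

*Then $|u(0,0)-u(0,s)|\le\frac12$ for $-1\le s\le0$.*

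*Proof.* Constants are independent of $H$ and $u$, and $o(1)$ refers to $H\to\infty$. By symmetry, suppose $u(0,0)-u(0,s)>\frac12$ for some $s\in[-1,0]$.

Define $Z$ by (9) with $\eta=\frac14$, $\mu=1/H$ and $\iota$ small, so that $S=\sup Z\ge\frac18$. By (12), there is $T=T(\sigma)$ such that
$$0<t-s\le T,\qquad |y|,|t|\le TH\qquad\text{on }\{Z\ge0\}.$$
So this set is compact, and all cylinders used below lie in the domain of $u$ when $H$ is large.

We show that near-maximizers of $Z$ avoid the points where $u$ is very steep, and then apply Lemma 8. Put $\Gamma=H^\varepsilon$ with $\varepsilon=\min\{\frac17,\frac\theta{18\nu_0}\}$. For $z=(y,t)$ let

$$\omega(z,R)=\operatorname*{osc}_{B_R(y)}u(\cdot,t),\qquad\tau(z,R)=R^{2-\theta}\omega(z,R)^\theta,\qquad G_i=\{z:\tau(z,\Gamma^{-i})\ge1\}.$$

The set $G_I$ is empty for $I=\lceil A/\varepsilon\rceil+8$. Moreover,

$$(y,t)\notin G_i\quad\Longrightarrow\quad|Du(\cdot,t)|^\theta\le C\Gamma^{2i}\ \text{ in }B_{\Gamma^{-i}/2}(y).\tag{13}$$

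To see this, rescale with length $r=\Gamma^{-i}$ and amplitude $r^{-(2-\theta)/\theta}\ge1$, so that the time factor is $1$. By (12), the rescaled function has oscillation at most $3$ in $Q_1$. Now apply Proposition 12.

**Claim.** *For $8\le i\le I$ there is $\delta_i\in(0,\frac1{16}]$, independent of $H$, such that for large $H$ we have $Z(y,t,s)\le S-\delta_i$ whenever $(y,t)\in G_i$.*

We use downward induction, starting from $\delta_I=\frac1{16}$. Let $z_0=(y_0,t_0)\in G_i$ with $Z(y_0,t_0,s_0)\ge0$.

*Step 1: a nearby ball with nondegenerate gradient.* For $\Gamma^{-i}\le R\le1$ we have $\Gamma^8\le\omega(z_0,R)\le H^A$. Apply the pigeonhole principle to the radii $4^j\Gamma^{1-i}$. It yields $R\in[\Gamma^{1-i},\Gamma^{2-i}]$ with
$$\omega(z_0,4R)\le4^{A/\varepsilon}\omega(z_0,R).$$
Write $\omega=\omega(z_0,R)$ and $\tau=\tau(z_0,R)$. Then $\Gamma\le\tau\le\omega^\theta$. Consider
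$$w(x,t)=\omega^{-1}u(y_0+Rx,t_0+\tau t)\quad\text{on }B_4\times(-\Gamma^7/\tau-16,0].$$

By (12), the oscillation of $w$ in time is at most $(\Gamma^7+16\omega^\theta)/\omega=o(1)$. Hence $\operatorname{osc}w\le C$. Also $w\in\mathcal S(1)$. By Proposition 12, on $B_3\times(-\Gamma^7/\tau-1,0]$ the gradient $Dw$ is bounded and uniformly $C^\alpha$ in $x$, and $|w(x,t)-w(x,s)|\le C|t-s|^{1/2}$. By interpolation, $Dw(\cdot,t)-Dw(\cdot,0)=o(1)$ in $B_2$, uniformly over these times.

Since $\operatorname{osc}_{B_1}w(\cdot,0)=1$, some $x_1\in\overline B_1$ has $|Dw(x_1,0)|\ge\frac12$. So there is a constant $\kappa\in(0,\frac12)$ such that $\frac14\le|Dw|\le C$ on $B_{2\kappa}(x_1)$ at all these times.

*Step 2: $Z$ is small on that ball.* Put $y_1=y_0+Rx_1$, $T_0=\kappa^2\Gamma$ and $\rho=(T_0/\tau)^{1/2}$. Then $\omega^{-1/2}\le\rho\le\kappa$.

Rescale $w$ with length and amplitude $\rho$ at any point of $\overline B_\kappa(x_1)\times[-\Gamma^7/\tau,0]$. The oscillation in time and the source bound of the result are both at most
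$$e=\frac{T_0^\sigma}{\omega\rho}\le\Gamma^{-3}.$$
Apply Lemma 7 with exponent $\frac{1+\sigma}2$. For $0\le t-s\le T$, the corresponding increments of $u$ are at most $CT_0^{(\sigma-1)/2}=o(1)$. Therefore

$$Z(y,t,s)\le o(1)\quad\text{for }|y-y_1|\le\kappa R,\quad t_0-\Gamma^7\le t\le t_0,\quad s\le t.\tag{14}$$

*Step 3: a barrier.* On $\kappa\le|\xi|\le2$, let $b(\xi)=\kappa^{\nu_1}(|\xi|^{-\nu_1}-2^{-\nu_1})$ with $\nu_1=n\Lambda/\lambda$. Then $0\le b\le1$. For some constant $c_1\in(0,1)$ we have $\mathcal P^-(D^2b)\ge c_1$, and $b\ge c_1$ where $|\xi|\le1$.

Put $\delta=\delta_{i+1}$ and $\delta_i=c_1\delta$. Suppose $Z(y_0,t_0,s_0)>S-\delta_i$. By (14), $\kappa R<|y_0-y_1|\le R$. Hence, for small $\iota'>0$, the function

$$Z(y,t,s)+\delta\,b\Big(\frac{y-y_1}R\Big)-\Gamma^{-7}(t_0-t)-\frac{\iota'}{t_0-t}$$

has a maximum larger than $S$ on $\{\kappa R\le|y-y_1|\le2R,\ t_0-\Gamma^7\le t<t_0,\ s\le t\}$.

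A maximizer cannot lie on the outer sphere or at the bottom time, where the function is at most $S$. At a maximizer, $Z>S-\delta\ge\frac1{16}$. So $s<t$, and by (14) it does not lie on the inner sphere. By the induction hypothesis, $(y,t)\notin G_{i+1}$.

Apply (6) with $\psi(t-s)=\eta(t-s)$, and with $g$ collecting the remaining terms. Since $\mu\le\Gamma^{-7}$,
$$g_t\ge-2\Gamma^{-7},\qquad|Dg|\le C/R,\qquad\mathcal P^+(D^2g)\le C-c_1\delta R^{-2}.$$
By (13), $m_1\le C\Gamma^{2i+2}\le C\Gamma^6R^{-2}$. Also $|m_1-m_2|\le|Dg|^\theta\le CR^{-\theta}$. Thus (6) gives

$$c_1\delta R^{-2}\le C\big(1+R^{-\theta}+\Gamma^{-1}R^{-2}\big).$$

Since $R\le\Gamma^{-6}$, this is false for large $H$. The Claim follows.

*Conclusion.* On $\{Z\ge S-\delta_8/2\}$ we have $(y,t)\notin G_8$. By (13), Lemma 8 applies with $\delta=\delta_8/2$ and $\varrho=\Gamma^{-17/\theta}$ when $H$ is large. It gives
$$H^{-1}\ge c\,\Gamma^{-17\nu_0/\theta}\ge cH^{-17/18},$$
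a contradiction. ∎

**End of the proof of Theorem 1.** After rescaling, assume that $u\in\mathcal S(1)$ in $Q_1$ and $\operatorname{osc}u\le1$. Put $\nu=\min\{1-\sigma,\frac{1-\theta}6\}$ and $A=1/\nu$. Let $h_i=2^{-i}h_0$, with $h_0$ so small that $h_0^{-\nu}\ge H_0$ and $\sum_i h_i^\nu\le\frac12$.

Let $L=h_0^{-\sigma}$, $a_i=1-\sum_{j<i}h_j^\nu$ and $D_i=B_{a_i}\times(-a_i,0]$. We claim that

$$|u(x,t)-u(x,s)|\le L\max\{h_i,|t-s|\}^\sigma\quad\text{in }D_i.$$

This is clear for $i=0$. Assume it for $i$, and write $h=h_i$ and $H=h^{-\nu}$. At a point $(x,t)\in D_{i+1}$, rescale with amplitude $a=Lh^\sigma$ and time factor $h$. The length satisfies $\ell^{2-\theta}=ha^{-\theta}\le h^{1-\theta}$, so $\ell\le h^{3\nu}$. Consequently,

$$h/a\le1/H,\qquad 1/a\le H^A,\qquad\ell H^2\le h^\nu,\qquad hH^{2+A\theta}\le h^\nu.$$

So the rescaled function satisfies all hypotheses of Proposition 13. Hence $|u(x,t)-u(x,s)|\le a/2\le Lh_{i+1}^\sigma$ for $0\le t-s\le h$. Larger time differences are covered by the induction hypothesis, and the claim follows.

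Letting $i\to\infty$ gives the $C^\sigma$ estimate in time. The time estimate for $Du$ follows as at the end of Proposition 12. ∎

## 7. Proof of Theorem 2

The example depends only on $t$ and $x_1$, which we write as $x$. Put $\kappa=1/(1+\gamma)$. Choose a smooth $\chi\ge0$ on $[0,\infty)$ with $\chi(0)=1$ and $\chi=0$ on $[1,\infty)$. For $t\le0$ near the origin, set

$$\rho=|t|+|x|^{1+\kappa}\chi\Big(\frac{|t|}{|x|^{1+\kappa}}\Big),\qquad M=\log\log\frac1\rho,\qquad u=tM+\frac{\kappa^{-\kappa}}{1+\kappa}M^\kappa|x|^{1+\kappa},$$

with $u(0,0)=0$. Here $\rho$ is comparable to $|t|+|x|^{1+\kappa}$, and $\rho=|t|$ wherever $|x|^{1+\kappa}\le|t|$.

Write $\mathcal E$ for any quantity of size $O(M^C/\log(1/\rho))$. Such quantities tend to zero at the origin. The functions $\rho M_t$, $xM_x$ and $x^2M_{xx}$ are of this size, and the last two vanish unless $|t|\le|x|^{1+\kappa}$. So for $x>0$,

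$$u_t=M+\mathcal E,\qquad u_x=(Mx/\kappa)^\kappa(1+\mathcal E),\qquad u_{xx}=\kappa(M/\kappa)^\kappa x^{\kappa-1}(1+\mathcal E).$$

Since $\kappa(1+\gamma)=1$ and $u$ is even in $x$, we get $f:=u_t-|u_x|^\gamma u_{xx}=\mathcal E$ for $x\ne0$.

Near a point $(0,t)$ with $t<0$, the function $M$ depends only on $t$, and $f=u_t-M$ exactly. Thus $f$ extends continuously to a small closed cylinder, with $f(0,0)=0$.

It remains to check the equation at points with $x=0$ and $t<0$, where $Du=0$.

- If $\gamma>0$, there are no upper tests, because $1+\kappa<2$. Lower tests satisfy $D\varphi=0$ and $\varphi_t=u_t=f+M\ge f$.
- If $\gamma=0$, then $u$ is a classical solution there.
- If $\gamma<0$, no test has nonzero gradient. The additional clause in the definition is vacuous, because $u(x,t)-u(0,t)\ge c|x|^{1+\kappa}$ uniformly in $t$.

So $u$ is a viscosity solution, and we may rescale the small cylinder to $Q_1$. Finally,

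$$\frac{|u(0,t)|}{|t|}\to\infty\quad(t\uparrow0),\qquad\frac{u(x,0)}{|x|^{1+\kappa}}\to\infty\quad(x\to0),$$

while $u(0,0)=0$ and $Du(0,0)=0$. ∎
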